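\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\so}{\mathscr{O}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
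\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Comparison between rigid and crystalline syntomic cohomology without semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that rigid and crystalline syntomic cohomology agree for every proper fine log scheme over the integers of a $p$-adic field, in every twist. This extends a theorem of Ertl and Yamada for strictly semistable log schemes. For log regular models, whose special fibres may have arbitrary multiplicities, we identify both theories with the syntomic cohomology of the generic fibre defined by Nekov\'a\v{r} and Nizio\l{}. For an arbitrary variety, we recover the latter as an essentially constant colimit of the rigid syntomic cohomology of its compactifications.

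\medskip\noindent
\textbf{R\'esum\'e.}
Nous montrons que les cohomologies syntomiques rigide et cristalline co\"{\i}ncident pour tout log-sch\'ema fin et propre sur les entiers d'un corps $p$-adique. Pour un mod\`ele log-r\'egulier, elles calculent la cohomologie de Nekov\'a\v{r}--Nizio\l{} de la fibre g\'en\'erique. Pour une vari\'et\'e quelconque, celle-ci s'obtient comme limite inductive sur les compactifications.

\medskip\noindent
\textit{Key Words}: Syntomic cohomology, log rigid cohomology, log regular schemes.\\
\textit{Mathematics Subject Classification}: 14F30, 14G20, 14F42
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

This article removes the hypothesis of semistable reduction from the comparison between rigid and crystalline syntomic cohomology.

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. The syntomic cohomology of a log scheme $X$ over $\so_K$ combines a Frobenius eigenspace in the cohomology of the special fibre with the Hodge filtration of the generic fibre. The crystalline version is due to Fontaine--Messing and Kato. Nekov\'a\v{r} and Nizio\l{} \cite{NN} turned it into a theory $\RG^\NN_\syn(U,r)$ for all $K$-varieties $U$, by descent from semistable alterations over finite extensions of $K$. The rigid version, constructed by Besser \cite{Bes} for smooth schemes, is given by differential forms on tubes and is the one used to compute regulators.

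Ertl and Yamada \cite[Thm.~4.1, Cor.~4.2]{EY1} proved that the three theories agree for $r\geqslant0$ if $X$ is proper and strictly semistable, possibly with a horizontal boundary. The smooth case is treated in \cite[Appendix]{EN}. Later work freed the rigid Hyodo--Kato map from the choice of a uniformizer \cite{EY2}, introduced coefficients \cite{Ya}, and compared the overconvergent and rigid analytic syntomic cohomology of smooth partially proper spaces \cite{CN}. All of these results concern semistable models, or theories obtained from them by descent. We prove three statements about general models.

First, for \emph{every} proper fine log scheme $X$ over $\so_K$ and every $r\in\Z$, there is a canonical multiplicative quasi-isomorphism
\[
\RG^\rig_\syn(X,r)\cong\RG^\cris_\syn(X,r)
\]
(Theorem~\ref{thm:A}). Neither smoothness, nor flatness, nor reducedness is assumed. In this generality rigid and crystalline cohomology themselves are different, even rationally.

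Second, suppose that $X$ is log regular and that the locus $U$ where its log structure is trivial lies in $X_K$. Then
\[
\RG^\rig_\syn(X,r)\cong\RG^\NN_\syn(U,r)\qquad(r\geqslant0)
\]
(Theorem~\ref{thm:B}). This covers all regular models with strict normal crossing boundary. The multiplicities of the special fibre may be divisible by $p$, and $X$ need not be log smooth. Such models exist over $\so_K$ itself for all smooth curves and surfaces \cite{CP,CJS}, whereas semistable ones need not exist even for elliptic curves.

Third, for \emph{every} $K$-variety $U$, possibly singular and non-proper,
\[
\varinjlim_X\RG^\rig_\syn((U,X),r)\cong\RG^\NN_\syn(U,r)\qquad(r\geqslant0),
\]
where $X$ runs over the compactifications of $U$ over $\so_K$, with log structures given by Cartier divisors at infinity (Theorem~\ref{thm:C}). The right hand side is even the image, on cohomology, of a single transition map. No resolution of singularities is assumed, and the left hand side involves no alteration of $U$ and no extension of $K$.

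The first statement fails without properness and the second fails for general singular models (Remarks~\ref{rem:sharpA} and~\ref{rem:sharpB}). We work with constant rational coefficients throughout.

Several of the methods have precedents. The passage from convergent to crystalline Frobenius eigenspaces is a form of Dwork's trick, as in \cite{BO} and \cite[Prop.~3.8]{NN}. For trivial log structures and derived crystalline cohomology, a statement close to Theorem~\ref{thm:A} can be extracted from the Beilinson fibre square \cite{AMMN} and cdh descent \cite{EM}. A logarithmic fibre square is proved in \cite{BLMP}. Theorem~\ref{thm:B} is a syntomic analogue of the $\ell$-adic log purity theorem of Fujiwara and Kato (see \cite{Il}). Its proof uses Gysin maps obtained by deformation to the normal cone, a construction of Morel and Voevodsky which was adapted to theories that are not $\mathbb{A}^1$-invariant in \cite{BPO,Pa,Ta}.

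\subsection*{Overview of the paper}

Section~\ref{sec:rigid} concerns log rigid cohomology. We show that it agrees with log convergent cohomology for proper fine log schemes, by realizing both on one space of valuations, and we study modifications and finite quotients. Section~\ref{sec:syn} contains the definitions of the syntomic complexes. They are compared in Section~\ref{sec:proper}. In Section~\ref{sec:regular} we construct a trace map along a semistable alteration of a regular model and deduce the second result. In Section~\ref{sec:general} we prove the third by induction on the dimension, using Galois alterations and flattening.

\subsection*{Notation and conventions}

Put $W=W(k)$ and $F=W[1/p]$. Schemes over $W$ or $\so_K$ are separated and of finite type. A $K$-variety is a reduced separated $K$-scheme of finite type. As in \cite{EY1}, log structures are fine and live on the Zariski site. A log scheme over $\so_K$ is not required to map to the canonical log structure of $\so_K$. We write $X_0$ for its special fibre, $X_n$ for its reduction modulo $p^n$, and $X^\circ$ for the locus in $X_K$ where the log structure is trivial, with its reduced structure. The variety $X^\circ$ is functorial in $X$. Subschemes carry the induced log structure.

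Crystalline, convergent and rigid cohomology are absolute, that is, taken over $W$ with the trivial log structure. Complexes are regarded in the derived $\infty$-category, and complexes of sheaves are bounded below. We write $[C\to C']$ for the mapping fibre and $C^{\varphi=p^r}$ for the fibre of $1-p^{-r}\varphi$. For a presheaf $\mathcal F$ and a closed subscheme $T\subset Y$ we put $\mathcal F(Y,T)=[\mathcal F(Y)\to\mathcal F(T)]$.

Let $\mathcal F$ be a presheaf of complexes of $\Q$-vector spaces which satisfies descent for proper coverings. We use two standard consequences (see \cite[\S3.3]{CD}).
\begin{enumerate}
\item[(D1)] If $Y'\to Y$ is proper and an isomorphism outside a closed subset $T$ with preimage $T'$, then $\mathcal F(Y,T)\cong\mathcal F(Y',T')$.
\item[(D2)] If $Y'\to Y$ is finite and surjective, and a finite group $G$ acts on $Y'$ over $Y$, transitively on geometric fibres, then $\mathcal F(Y)\cong\mathcal F(Y')^G$.
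\end{enumerate}
They apply to $h$-sheaves on $K$-varieties. By Tsuzuki's theorem on proper cohomological descent \cite{Ts}, they also apply to Berthelot's rigid cohomology of proper $k$-schemes.

\section{Log rigid complexes of proper log schemes}\label{sec:rigid}

We begin with a functorial system of embeddings, in the spirit of \cite[\S4]{Bes} and \cite[\S1.2]{EY1}. We then use it to compare rigid with convergent cohomology and to establish the invariance properties needed later.

\subsection{Frames}\label{subsec:frames}

\begin{definition}
A \emph{charted affine} is an affine log scheme $X=\Spec R$ over $\so_K$ together with a submonoid $R^\times\subset N\subset\Gamma(X,\cm_X)$ which is a chart, and for which $N/R^\times$ is finitely generated. Morphisms are required to respect $N$.

Let $(n_a)_{a\in A}$ be a finite family in $N$ which generates $N/R^\times$, and let $\Lambda\subset\Z^A$ be the preimage of $N$ under $\Z^A\to N^\gp$. A \emph{frame} consists of such a family, a finite family $(r_b)$ in $R$, and an element $h\in W[\Lambda][(y_b)]$, such that $y_b\mapsto r_b$ defines a surjection
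\[
B:=W[\Lambda][(y_b)][1/h]\longrightarrow R .
\]
We denote the frame by $B$, the kernel by $J$, and put $I=J+pB$.
\end{definition}

The monoid $\Lambda$ is fine and is a chart for $X$. Hence $X\to P:=\Spec B$ is an exact closed immersion into a log smooth $W$-scheme. The modules $\omega^j_B$ of log differentials over $W$ are free. Multiplication by $p$ on $\Lambda$ and $y_b\mapsto y_b^p$ define a Frobenius lift $\varphi$ on the $p$-adic completion $\widehat B$.

A morphism of frames is a map of index sets which respects the two families and induces a map $B\to B'$. It commutes with $\varphi$. The frames of $(X,N)$ form a filtered category, and the pull-back of a frame along a morphism of charted affines can be enlarged to a frame. Thus the colimit over all frames of a functorial construction is a presheaf on charted affines. By \cite[Lem.~2.10]{K1}, any finite set of sections of $\cm_X$ lies locally in a chart. So charted affines form a base for the Zariski site in the sense of \cite[\S2.1]{Be1}, and this presheaf defines a Zariski sheaf on log schemes. We call this process \emph{gluing over frames}.

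If $X'\subset X$ is a principal open subset, and $N'$ is generated by $N$ and the units, then the same families give a frame $B'$ of $(X',N')$ for a suitable $h'$. The monoid $\Lambda'$ may be larger than $\Lambda$. However, at each $x\in X'$ both localize to the preimage of $\cm_{X,x}$ in $\Z^A$. Hence $P'\to P$ is an isomorphism over a Zariski neighbourhood of $X'$.

\subsection{Rigid and convergent cohomology}

Fix a frame $B$ and a finitely generated $k$-subalgebra $R^+\subset R/p$. Choose generators $b_i$ of the $W$-algebra $B$, generators $g_l$ of $I$, and lifts $s_m\in B$ of generators of $R^+$. For $|p|\leqslant\eta<1<\lambda$ in $|p|^\Q$ consider the affinoid domain
\[
\cv_{\eta,\lambda}=\{|b_i|\leqslant\lambda,\ |g_l|\leqslant\lambda\eta,\ |s_m|\leqslant1\}\subset P_F^{\mathrm{an}},
\]
and set
\[
\co_\eta(B,R^+)=\varinjlim_{\lambda\to1}\co(\cv_{\eta,\lambda}),\qquad
\ck(B,R^+)=\holim_{\eta\to1}\ \co_\eta(B,R^+)\otimes_B\omega^\bullet_B .
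\]
On $\cv_{\eta,\lambda}$, any $b\in B$ and $g\in I$ satisfy $|b|\leqslant\lambda^c$ and $|g|\leqslant\lambda^c\eta$ for some $c$ independent of $\lambda$. In particular $|g|<1$ for $\lambda$ close to $1$. If $f_0,\dots,f_n\in B$ generate the unit ideal of $R/p$, it follows that
\begin{equation}\label{eq:lower}
\max_i|f_i|\geqslant\lambda^{-c}\quad\text{on }\cv_{\eta,\lambda}
\end{equation}
for some $c$ and all $\lambda$ close to $1$. By these estimates $\co_\eta(B,R^+)$ is independent of the chosen generators and is functorial. It depends only on the integral closure of $R^+$ in $R/p$, and by \eqref{eq:lower} only on a Zariski neighbourhood of $X$ in $P$. Frobenius maps $\co_\eta$ to $\co_{\eta^{1/p}}$, and so acts on $\ck(B,R^+)$.

For $R^+=k$, the complex $\ck(B,R^+)$ computes the log de Rham cohomology of the dagger tube of $X_0$ in $P$. For $R^+=R/p$ it computes that of the rigid analytic tube. Gluing over frames therefore gives Gro\ss e-Kl\"onne's complex $\RG_\rig(X_0)$ \cite[\S1]{GK} and Shiho's complex $\RG_\conv(X_0)$, together with a Frobenius equivariant map between them. We recall that $\RG_\conv(X_0)$ is computed by the tube of any exact closed immersion into a log smooth $W$-scheme \cite[Cor.~2.3.9]{Sh}.

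\begin{lemma}\label{lem:frames}
Assume that $pR=0$.
\begin{enumerate}
\item A morphism of frames of $(X,N)$ induces a quasi-isomorphism on $\ck(-,R^+)$.
\item If $f_0,\dots,f_n\in B$ generate the unit ideal of $R$, then $\ck(B,R^+)$ satisfies \v{C}ech descent for the family $(B[1/f_i],R^+[f_0/f_i,\dots,f_n/f_i])_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing through the disjoint union of the two frames, we reduce to the case where one element is added. If it is an element of $R$, then $B'=B[y]$. If it is an element of $N$, we divide it by an element of $\Lambda$ with the same class in $N/R^\times$, and find $\Lambda'=\Lambda\oplus\Z$ and $B'=B[y^{\pm1}]$. In both cases choose $b\in B$ with the same image in $R$ as $y$, and put $z=y-b$. Then $I'=(I,z)$, and the domains for $B'$ are cofinal with
\[
\cv_{\eta,\lambda}\times\{|z|\leqslant\lambda\eta\}.
\]
In the second case this uses that $|y|=|b|\geqslant\lambda^{-c}$ there, by \eqref{eq:lower}. Integration with respect to $z$ converges after decreasing $\lambda$. It therefore preserves $\co_\eta(B',R^+)$ and gives the usual homotopy, for each $\eta$.

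(ii) By \eqref{eq:lower}, the $f_i$ define a standard rational covering of $\cv_{\eta,\lambda}$, and $|1/f_i|\leqslant\lambda^c$ on its $i$-th member. These members are thus cofinal with the domains for the $i$-th pair, and likewise for intersections. Now apply Tate's acyclicity theorem and pass to the limits.
\end{proof}

The next proposition is proved in the strictly semistable case in \cite{GK} and \cite[Lem.~4.3]{EY1}, over a logarithmic base. The general statement is quoted in \cite{CMN}. We include a proof, since a global log smooth embedding is not available in general.

\begin{proposition}\label{prop:rigconv}
For a proper fine log scheme $Y$ over $k$, the map $\RG_\rig(Y)\to\RG_\conv(Y)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\mathfrak Y=\Spa(Y,k)$ be Huber's space of valuations on the residue fields of $Y$ which are trivial on $k$. The subsets $\Spa(R,R^+)$, for $\Spec R\subset Y$ open and equipped with a chart $N$, form a base for $\mathfrak Y$. Let $\mathfrak K$ be the sheaf associated with $\varinjlim_B\ck(B,R^+)$. We claim that for every frame $B$
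\begin{equation}\label{eq:spa}
\RG(\Spa(R,R^+),\mathfrak K)\cong\ck(B,R^+).
\end{equation}
Indeed, the localizations of $B$ define a presheaf $\mathfrak K_B$ on the rational subsets of $\Spa(R,R^+)$. Every open covering of a rational subset is refined by a covering as in Lemma~\ref{lem:frames}\,(ii), by \cite[Lem.~2.6]{Hu}, and these coverings are stable under pull-back. Hence $\mathfrak K_B$ is a sheaf. Near the support of a given valuation, the charts generated by $N$ and the units are cofinal among all charts. So Lemma~\ref{lem:frames}\,(i) and the end of \S\ref{subsec:frames} show that $\mathfrak K_B\to\mathfrak K$ is a quasi-isomorphism on stalks. This proves \eqref{eq:spa}.

Since $Y$ is proper, every valuation has a unique centre in $Y$. Support and centre define continuous maps $s,c\colon\mathfrak Y\to Y$ with
\[
s^{-1}(\Spec R)=\Spa(R,k)\supset\Spa(R,R)=c^{-1}(\Spec R).
\]
By \eqref{eq:spa}, the restriction map $\mathrm Rs_*\mathfrak K\to\mathrm Rc_*\mathfrak K$ is the map from the rigid to the convergent complex on $Y$. On global sections it is the identity of $\RG(\mathfrak Y,\mathfrak K)$.
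\end{proof}

\subsection{Modifications and quotients}

\begin{lemma}\label{lem:ambient}
Let $X\subset P$ be given by a frame, and let $\rho\colon P'\to P$ be a proper morphism of log smooth $W$-schemes such that $\omega^j_{P_F}\cong\mathrm R\rho_*\omega^j_{P'_F}$ for all $j$. Put $X'=X\times_PP'$. Then $\RG_\conv(X_0)\cong\RG_\conv(X'_0)$.
\end{lemma}

\begin{proof}
The closed immersion $X'_0\to P'$ is exact, and its tube is the preimage of the tube of $X_0$. By relative GAGA the hypothesis persists after analytification, and hence after restriction to the tube.
\end{proof}

A finite family $(D_i)$ of effective Cartier divisors on a scheme $X$ defines a log structure, whose local charts send the basis of a free monoid to equations of the $D_i$. The $D_i$ may be non-reduced and may have common components. We call such a log scheme \emph{divisorial}. A morphism $f\colon X'\to X$ of divisorial log schemes is the same as a morphism of schemes together with locally constant functions $a_{ij}\colon D'_j\to\N$ such that
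\begin{equation}\label{eq:matrix}
f^*D_i=\sum_ja_{ij}D'_j .
\end{equation}
Splitting a divisor into its connected components does not change the log structure. So we may make the $a_{ij}$ constant whenever this is convenient.

\begin{lemma}\label{lem:excision}
Let $f\colon X'\to X$ be a morphism of proper divisorial log schemes over $\so_K$.
\begin{enumerate}
\item Suppose that $f$ is an isomorphism of log schemes over an open subset $V\subset X$, and let $T$, $T'$ be the complements of $V$, $f^{-1}V$. Then $\RG_\conv(X_0,T_0)\cong\RG_\conv(X'_0,T'_0)$.
\item Suppose that a finite group $G$ acts on $X'$ preserving each $D'_i$, that $X=X'/G$ as a scheme, and that the two families have the same index set, with $f$ given by $f^*D_i=mD'_i$ for some $m\geqslant1$. Then $\RG_\conv(X_0)\cong\RG_\conv(X'_0)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the charts generated by local equations of the divisors. Then $\Lambda\cong\N^a\oplus\Z^b$, so $P$ is smooth and its log structure comes from a strict normal crossing divisor $\sum P_i$ with $P_i\cap X=D_i$. For a set $S$ of indices put $P_S=\bigcap_{i\in S}P_i$ and $D_S=\bigcap_{i\in S}D_i$. Filter $\omega^\bullet_B$ by the number of logarithmic poles. The residue identifies the $s$-th graded piece with $\bigoplus_{|S|=s}\Omega^\bullet_{P_S}[-s]$, compatibly with change of frames. Hence $\RG_\conv(X_0)$ has a finite filtration with graded pieces
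\begin{equation}\label{eq:weight}
\bigoplus_{|S|=s}\RG_\rig(\underline D_{S,0})[-s],
\end{equation}
where underlining means that we forget the log structure. The same holds for closed subschemes of $X$. Make the matrix \eqref{eq:matrix} constant. On frames, $f$ sends an equation of $P_i$ to a unit times the monomial with exponents $a_{ij}$. Therefore the $(S,S')$-component of the map on \eqref{eq:weight} is the pull-back multiplied by the minor $\det(a_{ij})_{i\in S,j\in S'}$.

In case (i), the relative term for $S'$ vanishes unless $D'_{S'}$ meets $f^{-1}V$. If it does, exactly one of the minors for $S'$ is non-zero, and this minor is $\pm1$. For fixed $S$, the disjoint union of the corresponding $D'_{S'}$ is proper over $D_S$ and isomorphic to it over $V$. We conclude by (D1). In case (ii) the map on \eqref{eq:weight} is $m^s$ times the pull-back along $D'_{S,0}\to D_{S,0}$, and we conclude by (D2).
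\end{proof}

\section{Syntomic complexes}\label{sec:syn}

In this section we recall the crystalline syntomic complex, describe its de Rham part, and define rigid syntomic cohomology for all proper fine log schemes.

\subsection{Review of the crystalline construction}

For a fine log scheme $X$ over $\so_K$ and $r\in\Z$ put
\[
\RG_\cris(X,\mathcal J^{[r]})=\Bigl(\holim_n\RG_\cris(X_n/W_n,\mathcal J^{[r]})\Bigr)\otimes\Q,
\]
where $\mathcal J^{[r]}=\co$ for $r\leqslant0$, and write $\RG_\cris(X)$ for the case $r=0$. As in \cite[(1)]{NN}, crystalline syntomic cohomology is
\[
\RG^\cris_\syn(X,r)=\bigl[\RG_\cris(X,\mathcal J^{[r]})\xrightarrow{1-p^{-r}\varphi}\RG_\cris(X)\bigr].
\]
For a frame $B$, let $\cd$ be the $p$-adically completed divided power envelope of $J$, compatible with the divided powers on $(p)$. By the filtered Poincar\'e lemma (\cite[Thm.~6.4]{K1}, \cite[\S1.8]{Be2}), the complex $\RG_\cris(X_n/W_n,\mathcal J^{[r]})$ is computed by $J_n^{[r-\bullet]}\otimes_B\omega^\bullet_B$, where $J_n^{[m]}\subset\cd/p^n$ is the divided power filtration.

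For $m\geqslant r$, glue the complexes $(J^{r-\bullet}/J^{m-\bullet}\otimes_B\omega_B^\bullet)[1/p]$ over frames, with $J^i=B$ for $i\leqslant0$. We denote the homotopy limit over $m$ of their global sections by $\fil^r\RG_\dr(X_K)$, and omit $\fil^0$. This is the logarithmic version of Hartshorne's de Rham complex with its infinitesimal Hodge filtration. If $X_K$ is log smooth over $K$, the filtered Poincar\'e lemma identifies it with $\RG(X_K,\omega^{\geqslant r}_{X_K/K})$. Completing $p$-adically before inverting $p$ gives a variant $\fil^r\RG_\dr(\widehat X_K)$.

\begin{lemma}\label{lem:dR}
\begin{enumerate}
\item There is a natural filtered multiplicative map $\RG_\cris(X)\to\RG_\dr(\widehat X_K)$ which induces $\RG_\cris(X,\co/\mathcal J^{[r]})\cong\RG_\dr(\widehat X_K)/\fil^r$ for all $r$.
\item If $X$ is proper, then $\RG_\dr(X_K)\to\RG_\dr(\widehat X_K)$ is a filtered quasi-isomorphism.
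\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D_B(J)$ be the uncompleted envelope. The map $B/J^m\to D_B(J)/J^{[m]}$ is a map of finite $B$-modules and becomes bijective after inverting $p$. Its kernel and cokernel are therefore killed by a power of $p$. So it also becomes bijective after completing and then inverting $p$. The inverses of these bijections give the required map.

(ii) It suffices to treat the graded pieces $J^{r-\bullet}/J^{r+1-\bullet}\otimes\omega^\bullet_B$. They are bounded complexes of finite $R$-modules with $R$-linear differentials. Adding a variable $z$ as in the proof of Lemma~\ref{lem:frames} tensors their direct sum with $\Omega^\bullet_{\Z[z]}$, which has no effect on rational cohomology. Hence the cohomology sheaves of a graded piece have the form $\mathcal H[1/p]$ with $\mathcal H$ coherent on $X$. As completion is exact on finite modules, those of the completed variant are the sheaves $\widehat{\mathcal H}[1/p]$. The theorem on formal functions gives $H^*(X,\mathcal H)=H^*(\widehat X,\widehat{\mathcal H})$, and the claim follows.
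\end{proof}

\subsection{Rigid syntomic cohomology for proper log schemes}

The tube of $X_0$ in a frame contains the rigid generic fibre of $X$ as the closed subspace defined by $J$. Restriction to its infinitesimal neighbourhoods gives, for proper $X$, a map
\[
\mathrm{res}\colon\RG_\rig(X_0)\to\RG_\conv(X_0)\to\RG_\dr(\widehat X_K)\cong\RG_\dr(X_K).
\]

\begin{definition}\label{def:syn}
For a proper fine log scheme $X$ over $\so_K$ and $r\in\Z$ we set
\[
\RG^\rig_\syn(X,r)=\bigl[\RG_\rig(X_0)^{\varphi=p^r}\xrightarrow{\mathrm{res}}\RG_\dr(X_K)/\fil^r\bigr].
\]
\end{definition}

Equivalently, this is the homotopy fibre product of $\RG_\rig(X_0)^{\varphi=p^r}$ and $\fil^r\RG_\dr(X_K)$ over $\RG_\dr(X_K)$. For an algebra $A$ with an endomorphism $\varphi$, the sum $\bigoplus_rA^{\varphi=p^r}$ is the homotopy equalizer of two graded algebra endomorphisms of $\bigoplus_rA$. Thus $\bigoplus_r\RG^\rig_\syn(X,r)$ is a graded $E_\infty$-algebra, functorially in $X$. The same holds for the crystalline complexes.

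\begin{remark}
For smooth $X$ with trivial log structure this is Besser's complex. If $X$ is the compactification in a proper strictly semistable log scheme with boundary, it is the complex of Ertl and Yamada. Indeed, the rigid Hyodo--Kato complex is obtained from the absolute log de Rham complex $\omega^\bullet$ of a tube by adjoining divided powers of a variable $u$, and the monodromy is $u^{[i]}\mapsto u^{[i-1]}$ \cite[\S3]{EY2}. This operator is surjective with kernel $\omega^\bullet$. Its fibre is thus $\RG_\rig(X_0)$, on which the Hyodo--Kato map of \cite[\S4]{EY2} is $\mathrm{res}$. Taking the fibre of the monodromy first in \cite[Def.~3.5]{EY1} therefore gives Definition~\ref{def:syn}. The compatibility of the Hyodo--Kato maps of these two papers is proved in \cite{EY2}.
\end{remark}

\section{Comparison in the proper case}\label{sec:proper}

We now prove the first main result.

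\begin{theorem}\label{thm:A}
Let $X$ be a proper fine log scheme over $\so_K$. For every $r\in\Z$ there is a canonical quasi-isomorphism
\[
\RG^\rig_\syn(X,r)\cong\RG^\cris_\syn(X,r).
\]
Together these form an equivalence of graded $E_\infty$-algebras, functorial in $X$.
\end{theorem}

The missing ingredient is local, and it holds on Frobenius eigenspaces only.

\begin{proposition}\label{prop:dwork}
For every fine log scheme $X$ over $\so_K$ there is a natural multiplicative map $\RG_\conv(X_0)\to\RG_\cris(X)$, compatible with $\varphi$ and with the maps to $\RG_\dr(\widehat X_K)$. For every $r\in\Z$ it induces a quasi-isomorphism
\[
\RG_\conv(X_0)^{\varphi=p^r}\cong\RG_\cris(X)^{\varphi=p^r}.
\]
\end{proposition}

\begin{proof}
We use the following observation. Let $\alpha\colon M\to M'$ and $\psi\colon M'\to M$ be maps of $\Q_p$-vector spaces, and put $\varphi=\psi\alpha$ on $M$ and $\varphi=\alpha\psi$ on $M'$. Then $\varphi$ vanishes on the kernel and cokernel of $\alpha$. Hence $\alpha$ induces a quasi-isomorphism on the fibres of $1-p^{-r}\varphi$.

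Fix a frame. The tube of $X_0$ is the increasing union of the affinoids
\[
\ct_n=\{|b_i|\leqslant1,\ |g_l|\leqslant|p|^{1/p^n}\},\qquad n\geqslant1 .
\]
Since $\varphi(g)\equiv g^p$ modulo $p$, Frobenius maps $\ct_{n+1}$ to $\ct_n$. The observation applies to each restriction $\Gamma(\ct_{n+1},\omega^j)\to\Gamma(\ct_n,\omega^j)$. Passing to the homotopy limit, we get
\begin{equation}\label{eq:T1}
\RG_\conv(X_0)^{\varphi=p^r}\cong\Gamma(\ct_1,\omega^\bullet)^{\varphi=p^r}.
\end{equation}

The envelope $\cd$ may have unbounded $p$-torsion, so some care is needed to relate it to $\ct_1$. Let $\cd^0$ be the uncompleted divided power envelope of $I\widehat B\subset\widehat B$, compatible with $(p)$. Its completion is $\cd$. Let $C\subset\cd^0$ be the $\widehat B$-subalgebra generated by the elements $g^{[p]}$ with $g\in I\widehat B$. We have $(bg)^{[p]}=b^pg^{[p]}$, and $(g+g')^{[p]}-g^{[p]}-g'^{[p]}$ lies in the image of $\widehat B$. So $C$ is generated by the finitely many $g_l^{[p]}$. In particular $C$ is noetherian, and its $p$-power torsion is bounded. Its quotient by the torsion is $\widehat B[(g_l^p/p)_l]\subset\widehat B[1/p]=\cd^0[1/p]$. It follows that
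\[
\widehat C[1/p]=\co(\ct_1).
\]
As $d(g^{[p]})=g^{p-1}dg/(p-1)!$, the inclusion $C\subset\cd^0$ induces a map of differential graded algebras $\alpha\colon\widehat C\otimes\omega^\bullet_B\to\cd\otimes\omega^\bullet_B$, functorial in the frame.

For $g\in I\widehat B$ write $\varphi(g)=g^p+p\delta=pc$, where $c=(p-1)!\,g^{[p]}+\delta\in C$. Then
\[
\varphi(g^{[n]})=\frac{p^n}{n!}\,c^n\in C\qquad(n\geqslant0).
\]
Thus $\varphi(\cd^0)\subset C$. After completion, $\varphi$ defines maps $\psi\colon\cd\otimes\omega^j_B\to\widehat C\otimes\omega^j_B$ whose composites with $\alpha$ are both equal to $\varphi$. By the observation, $\alpha[1/p]$ is a quasi-isomorphism on Frobenius eigenspaces. We combine this with \eqref{eq:T1} and glue over frames.

Finally, $\co(\ct_1)/J^m=(\widehat B/J^m)[1/p]$. So there is only one $\widehat B$-algebra map $\co(\ct_1)\to(\widehat B/J^m)[1/p]$, which gives the compatibility with the maps to de Rham cohomology.
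\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The crystalline complex is the homotopy fibre product of $\RG_\cris(X)^{\varphi=p^r}$ and $\RG_\cris(X,\mathcal J^{[r]})$ over $\RG_\cris(X)$. We obtain natural maps
\[
\RG^\rig_\syn(X,r)\to\RG_\cris(X)^{\varphi=p^r}\times_{\RG_\dr(\widehat X_K)}\fil^r\RG_\dr(\widehat X_K)\leftarrow\RG^\cris_\syn(X,r).
\]
The left one is a quasi-isomorphism by Propositions~\ref{prop:rigconv} and~\ref{prop:dwork} and Lemma~\ref{lem:dR}\,(ii). The right one is a quasi-isomorphism by Lemma~\ref{lem:dR}\,(i). Both come from functorial maps of commutative differential graded algebras attached to frames, by filtered colimits, sheafification and homotopy limits. They are therefore maps of graded $E_\infty$-algebras.
\end{proof}

\begin{remark}\label{rem:sharpA}
(i) One cannot compare the cohomology theories before taking eigenspaces. Let $p$ be odd and $X=\Spec W[x]/(x^2-px)$, with trivial log structure. The envelope has the topological basis $x^{2n}/n!$, $x^{2n+1}/n!$. Hence $H^1_\cris(X)$ is the cokernel of the diagonal operator $(2n+1)_n$ on $(\widehat\bigoplus_nW)[1/p]$, which has infinite dimension, while $H^1_\rig(X_0)=0$. See \cite{Bh} for related examples.

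(ii) Properness is needed. For $k$ finite, $X=\mathbb A^1_{\so_K}$ and $r=0$, the group $H^1(\RG_\rig(X_0)^{\varphi=1})$ is one-dimensional. The crystalline group is the continuous \'etale cohomology group $H^1(\mathbb A^1_k,\Z_p)\otimes\Q$, which has infinite dimension by Artin--Schreier--Witt theory.
\end{remark}

\section{Comparison in the log regular case}\label{sec:regular}

In this section we relate the syntomic cohomology of a model to that of its generic fibre. The map $\theta_X$ in the following theorem is constructed in \S\ref{subsec:NN}.

\begin{theorem}\label{thm:B}
Let $X$ be a proper, fine and saturated, log regular log scheme over $\so_K$ whose log structure is non-trivial at every point of $X_0$. Then for every $r\geqslant0$ the canonical multiplicative map
\[
\theta_X\colon\RG^\rig_\syn(X,r)\longrightarrow\RG^\NN_\syn(X^\circ,r)
\]
is a quasi-isomorphism.
\end{theorem}

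An \emph{nc pair} is a regular proper flat $\so_K$-scheme $X$ with the log structure of a strict normal crossing divisor $\partial X$ whose support contains $X_0$. An \emph{ss pair} is an nc pair whose connected components are strictly semistable pairs over the integers of finite extensions of $K$. We will show that, for an nc pair, $\theta_X$ is a retract of the corresponding map for an ss pair.

\subsection{The comparison map}\label{subsec:NN}

We recall the results that we need.
\begin{enumerate}
\item[(N1)] Let $X$ be integral, proper and flat over $\so_K$, and let $U\subset X_K$ be a non-empty open subset. There is an alteration $f\colon Y\to X$ such that $Y$ is a projective ss pair with $Y^\circ=f^{-1}U$ \cite[Thm.~6.5]{dJ}. The ss pairs form a base for the $h$-topology on $K$-varieties, via $Y\mapsto Y^\circ$ \cite[\S2.5]{Be1}.
\item[(N2)] For $r\geqslant0$, the complex $\RG^\NN_\syn(-,r)$ is the $h$-sheaf associated with $Y\mapsto\RG^\cris_\syn(Y,r)$. For an ss pair $Y$, the map $\RG^\cris_\syn(Y,r)\to\RG^\NN_\syn(Y^\circ,r)$ is a quasi-isomorphism \cite[Prop.~3.18]{NN}.
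\item[(N3)] The theory $\RG^\NN_\syn$ is $\mathbb A^1$-invariant. It satisfies the projective bundle formula for the first Chern class induced by the crystalline syntomic one \cite[Thm.~A, Prop.~5.2]{NN}.
\item[(N4)] The $h$-sheaf associated with $Y\mapsto\RG_\dr(Y_K)/\fil^r$ is Deligne's complex $\RG^{\mathrm D}_\dr(-)/\fil^r$. It is $\mathbb A^1$-invariant, and on a smooth variety it is computed by the log de Rham complex of any normal crossing compactification \cite[\S3.4]{Be1}.
\end{enumerate}

Let $\mathcal F$ be a presheaf on proper log schemes over $\so_K$, and let $\mathcal F^h$ be the $h$-sheaf associated with its restriction to ss pairs. Let $X$ be proper and let $Y$ be an ss pair. A morphism $Y^\circ\to X^\circ$ extends in at most one way to a morphism of schemes $Y\to X$. Any such extension is a morphism of log schemes in a unique way, because $\cm_Y$ consists of all functions invertible on $Y^\circ$. By (N1), applied to the closure of the graph, an extension exists after an alteration of $Y$. Hence the ss pairs over $X$ form a covering sieve of $X^\circ$, and we obtain a natural map
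\begin{equation}\label{eq:theta}
\mathcal F(X)\to\holim_{Y\to X}\mathcal F(Y)\to\holim_{Y\to X}\mathcal F^h(Y^\circ)\cong\mathcal F^h(X^\circ).
\end{equation}
For $\mathcal F=\RG^\rig_\syn(-,r)\cong\RG^\cris_\syn(-,r)$ this is $\theta_X$. Since \eqref{eq:theta} is natural in $\mathcal F$, the map $\theta$ respects products and first Chern classes. By (N2), it is a quasi-isomorphism on ss pairs.

\subsection{Invariance properties}

Write $\square$ for $\PP^1$ with the log structure at $\infty$. A \emph{transversal subpair} of an nc pair $X$ is a regular closed subscheme $Z$ on which $\partial X$ restricts to a reduced strict normal crossing divisor. The blow-up of $X$ along $Z$ and its exceptional divisor are then nc pairs for the pulled back boundary.

\begin{lemma}\label{lem:axioms}
Let $\mathcal H(X,r)$, for $r\geqslant0$, be one of $\RG^\rig_\syn(X,r)$, $\RG^\NN_\syn(X^\circ,r)$ and $\RG_\dr(X^\circ)$. For an nc pair $X$ the following hold.
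\begin{enumerate}
\item For a projective bundle $\PP(\ce)\to X$ of relative dimension $d\leqslant r$, the powers of $\xi=c_1(\co(1))$ give
$\bigoplus_{i=0}^d\mathcal H(X,r-i)[-2i]\cong\mathcal H(\PP(\ce),r)$.
\item $\mathcal H(X,r)\cong\mathcal H(X\times\square,r)$.
\item If $\widetilde X$ is the blow-up along a transversal subpair $Z$, with exceptional divisor $E$, then $\mathcal H((X,Z),r)\cong\mathcal H((\widetilde X,E),r)$.
\item Let $A\subset\partial X$ and $Z$ be regular divisors without common component, such that $\partial X\cup Z$ has strict normal crossings. Let $X'$ be the blow-up along $A\cap Z$, with boundary the reduced preimage of $\partial X$. Then $\mathcal H(X,r)\cong\mathcal H(X',r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For de Rham cohomology this is classical. For $\RG^\NN_\syn$ it follows from (N3) and (D1), since $X'^\circ=X^\circ$ in (iv). It remains to treat $\RG^\rig_\syn$.

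For (i) we use Theorem~\ref{thm:A}. Locally on $X$, embed $\PP^d_X$ into $\PP^d_P$ for a frame $P$. The filtered crystalline complex of $\PP^d_X$ modulo $p^n$ is then the filtered tensor product of that of $X$ with $\RG(\PP^d_{W_n},\Omega^\bullet)$, which is filtered free on the powers of $\xi$. So the formula holds for $\RG_\cris(-,\mathcal J^{[r]})$ and $\RG_\cris$. The fibre sequence defining $\RG^\cris_\syn$ is linear over the syntomic algebra, and (i) follows.

In (ii)--(iv), the de Rham term of Definition~\ref{def:syn} has the required properties by (N4) and (D1). By Proposition~\ref{prop:rigconv} it suffices to consider $\RG_\conv$. Then (iii) is Lemma~\ref{lem:excision}\,(i), and (ii) follows from Lemma~\ref{lem:ambient} with $P'=P\times\square$.

For (iv) we work locally near $A\cap Z$. Choose a smooth frame as in the proof of Lemma~\ref{lem:excision}, with coordinates $a$ and $z$ mapping to equations of $A$ and $Z$. Let $\rho\colon P'\to P$ be the blow-up of $(a,z)$, with the reduced preimage of the boundary. Since $(a,z)$ is a regular sequence on both $P$ and $X$, we have $X'=X\times_PP'$. We check the hypothesis of Lemma~\ref{lem:ambient}. If $z$ is a logarithmic coordinate, then $\omega^j_{P'}=\rho^*\omega^j_P$, and $\mathrm R\rho_*\co=\co$ gives the claim. Otherwise let $P_z=\{z=0\}$ and compare the residue sequence
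\[
0\to\omega^j_P\to\omega^j_P(\log P_z)\to\omega^{j-1}_{P_z}\to0
\]
with the one on $P'$ along the strict transform of $P_z$. The middle terms agree by the first case. The right hand terms agree because the strict transform is isomorphic to $P_z$ as a log scheme. Hence the left hand terms agree.
\end{proof}

A morphism of nc pairs is rarely strict. The next lemma factors it through a strict closed immersion, while keeping the generic fibre of the ambient pair proper over that of the target.

\begin{lemma}\label{lem:factor}
Let $f\colon Y\to X$ be a morphism of connected nc pairs such that $Y$ is projective over $\so_K$ and $Y^\circ=f^{-1}(X^\circ)$. Then $f$ factors as
\[
Y\xrightarrow{\ i\ }Q\longrightarrow\Pi\longrightarrow X,
\]
where $\Pi\to X$ is a tower of projective bundles, $Q\to\Pi$ is a composite of blow-ups as in Lemma~\ref{lem:axioms}\,(iv), and $i$ is a transversal subpair of positive codimension.
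\end{lemma}

\begin{proof}
Let $D_j$ be the components of $\partial Y$. Writing each $\co(D_j)$ as a difference of very ample bundles, we embed $Y$ into a product $\Pi_0$ of projective spaces over $X$ such that $\co(D_j)$ extends to a line bundle $L_j$ on $\Pi_0$. Let $\Pi$ be the fibre product over $\Pi_0$ of the projective completions of the $L_j$, and let $Z_j\subset\Pi$ be the pull-back of the zero section of $L_j$. The canonical sections of the $\co(D_j)$ embed $Y$ into $\Pi$.

Start with $Q=\Pi$, and let $A_l$ be the components of $\partial Q$. The following conditions hold.
\begin{itemize}
\item The $A_l$ and $Z_j$ are regular divisors, and their sum is a reduced strict normal crossing divisor.
\item $\partial Q$ is the sum of all the $A_l$ and some of the $Z_j$.
\item $Y$ is closed in $Q$, with $Z_j|_Y=D_j$ and $A_l|_Y=\sum_ja_{lj}D_j$.
\end{itemize}
Suppose that $a_{lj}>0$, and blow up $A_l\cap Z_j$. The centre restricts to the Cartier divisor $D_j$ on $Y$, so $Y$ lifts to a closed subscheme of the blow-up. The exceptional divisor restricts to $D_j$, and the strict transform of $Z_j$ misses $Y$. Replace $A_l$ by its strict transform and $Z_j$ by the exceptional divisor. If the old $Z_j$ was in the boundary, add its strict transform to the list of the $A$'s. The three conditions persist, and $\sum a_{lj}$ decreases by one.

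After finitely many steps, $Y$ misses all the $A_l$. The generic point of $D_j$ still maps to $\partial Q$, and it lies on no $Z_{j'}$ with $j'\neq j$. So every $Z_j$ is now in the boundary, and $\partial Q|_Y=\partial Y$.
\end{proof}

\subsection{The trace map}

Let $X$ be a connected nc pair and let $f\colon Y\to X$ be an alteration as in (N1), for $U=X^\circ$. Choose a factorization as in Lemma~\ref{lem:factor}. The codimension $c$ of $Y$ in $Q$ equals the relative dimension of $\Pi$ over $X$. For each theory of Lemma~\ref{lem:axioms}, with cohomology groups $H^n(-,r)$, we construct a map $f_*\colon H^n(Y,r)\to H^n(X,r)$.

Let $\mathcal N$ be the normal bundle of $Y$ in $Q$, and let $M$ be the blow-up of $Q\times\square$ along $Y\times0$. Its fibre over $0$ is the union of $\widetilde Q=\mathrm{Bl}_YQ$ and $E=\PP(\mathcal N\oplus\co)$, which meet in $E_\infty=\PP(\mathcal N)$. We claim that the restriction
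\begin{equation}\label{eq:deform}
\mathcal H(M,\widetilde Q)\longrightarrow\mathcal H(E,E_\infty)
\end{equation}
is a quasi-isomorphism in every twist. Its fibre is also the fibre of $\mathcal H(M,E)\to\mathcal H(\widetilde Q,E_\infty)$. By Lemma~\ref{lem:axioms}\,(iii) this map is $\mathcal H(Q\times\square,Y\times0)\to\mathcal H(Q\times0,Y\times0)$, which is a quasi-isomorphism by Lemma~\ref{lem:axioms}\,(ii).

By Lemma~\ref{lem:axioms}\,(i), the restriction $H^*(E,c)\to H^*(E_\infty,c)$ is surjective. So $H^{2c}((E,E_\infty),c)$ is a subgroup of $H^{2c}(E,c)$, and it contains a unique element $t$ in which $\xi^c$ has coefficient $1$. For $a\in H^n(Y,r)$, transport $t\cup a$ to $M$ by \eqref{eq:deform} and restrict it to $Q\times1$. This defines
\[
i_*\colon H^n(Y,r)\to H^{n+2c}(Q,r+c).
\]
By Lemma~\ref{lem:axioms}\,(iv) we may identify the cohomology of $Q$ with that of $\Pi$. Taking the coefficient of the top power of $\xi$ at each stage of the tower defines $q_*\colon H^{n+2c}(Q,r+c)\to H^n(X,r)$. Put $f_*=q_*i_*$.

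The construction uses only pull-backs, products and first Chern classes. Hence $f_*$ commutes with $\theta$, and also with the natural map from rigid syntomic to de Rham cohomology.

\begin{lemma}\label{lem:degree}
On rigid syntomic cohomology and on $H^*\RG^\NN_\syn$ we have $f_*f^*=\deg f$.
\end{lemma}

\begin{proof}
All the pairs above lie over $X$, so $f_*$ is linear over the cohomology of $X$. Thus $f_*f^*$ is multiplication by $f_*(1)$. As $\theta$ respects $f_*$, it suffices to compute $f_*(1)$ in $H^0\RG^\rig_\syn(X,0)$. The special fibre $X_0$ is connected. So by \eqref{eq:weight} the ring $H^0_\rig(X_0)$ is a finite unramified extension of $F$, and $H^0\RG^\rig_\syn(X,0)=\Q_p$. We may therefore compute $f_*(1)$ in the de Rham cohomology of the smooth variety $X^\circ$.

The strict transform of $Y^\circ\times\mathbb A^1$ in $M^\circ$ misses $\widetilde Q^\circ$, so it has a cycle class in $H^{2c}_\dr(M^\circ,\widetilde Q^\circ)$. It meets $E^\circ$ transversally in the zero section, whose class is $t$. It meets $Q^\circ\times1$ transversally in $Y^\circ$. Hence $i_*(1)$ is the cycle class of $Y^\circ$ in $Q^\circ=\Pi^\circ$. The map $q_*$ is the usual push-forward along $\Pi^\circ\to X^\circ$, and it sends this class to $\deg f$.
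\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First let $X$ be an nc pair, which we may assume connected. By Lemma~\ref{lem:degree}, the maps $f^*$ and $(\deg f)^{-1}f_*$ exhibit $\theta_X$, on cohomology, as a retract of the isomorphism $\theta_Y$. So $\theta_X$ is a quasi-isomorphism.

In general, a regular subdivision of the fan of $X$ gives a proper log \'etale morphism $\rho\colon X'\to X$ such that $X'$ is an nc pair, $X'^\circ=X^\circ$ and $\mathrm R\rho_*\co=\co$ \cite[(10.4), (11.3)]{K2}. The generic fibres are log smooth over $K$, and $\omega^j_{X'_K}=\rho^*\omega^j_{X_K}$. So $X_K$ and $X'_K$ have the same filtered de Rham cohomology. Locally on $X$, choose a frame with $\Lambda$ saturated. Then $X'=X\times_PP'$, where $P'\to P$ is the toric modification given by the same subdivision. It satisfies the hypothesis of Lemma~\ref{lem:ambient}, again because it is log \'etale and $\mathrm R\rho_*\co=\co$. By Proposition~\ref{prop:rigconv} we get $\RG^\rig_\syn(X,r)\cong\RG^\rig_\syn(X',r)$, which reduces us to the first case.
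\end{proof}

\begin{remark}\label{rem:sharpB}
Some condition on the singularities is necessary. Let $k$ be algebraically closed, and let $X$ be a non-minimal Weierstrass model of an elliptic curve with good ordinary reduction, with the log structure of the divisor $X_0$. Then $X_0$ is a cuspidal cubic. By \eqref{eq:weight}, the group $H^1_\rig(X_0)$ is a line on which Frobenius has slope $1$, so $H^1\RG^\rig_\syn(X,0)=0$. The smooth model shows that $H^1\RG^\NN_\syn(X_K,0)=\Q_p$.
\end{remark}

\section{Comparison for arbitrary varieties}\label{sec:general}

We finally show that the defect seen in Remark~\ref{rem:sharpB} disappears in the limit over all compactifications, whether or not a log regular one exists.

A \emph{model} of a $K$-variety $U$ is a proper divisorial log scheme $(X,(D_i))$ over $\so_K$ together with an identification $U=X\setminus\bigcup D_i$. Then $U$ is schematically dense in $X$, and $X^\circ=U$. Morphisms of models of $U$ are morphisms of log schemes which extend the identity of $U$. Following \cite{EY1}, we use Deligne's de Rham complex and put
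\[
\RG^\rig_\syn((U,X),r)=\bigl[\RG_\rig(X_0)^{\varphi=p^r}\to\RG^{\mathrm D}_\dr(U)/\fil^r\bigr],
\]
where the map is $\mathrm{res}$ followed by \eqref{eq:theta}. By (N4), this is $\RG^\rig_\syn(X,r)$ if the log scheme $X_K$ is a normal crossing compactification of $U$.

\begin{theorem}\label{thm:C}
Let $U$ be any $K$-variety. Its models form a cofiltered category, and for every $r\geqslant0$ the natural map
\[
\varinjlim_X\RG^\rig_\syn((U,X),r)\longrightarrow\RG^\NN_\syn(U,r)
\]
is a quasi-isomorphism. More precisely, every model $X$ admits morphisms of models $X''\to X'\to X$ such that, for all $n$ and all $r\geqslant0$, the image of
\[
H^n\RG^\rig_\syn((U,X'),r)\to H^n\RG^\rig_\syn((U,X''),r)
\]
maps isomorphically onto $H^n\RG^\NN_\syn(U,r)$.
\end{theorem}

\subsection{The category of models}

Let $A$ and $A'$ be effective Cartier divisors supported on the boundary of a model. On the blow-up of $A\cap A'$, with exceptional divisor $E$, the divisors $A-E$ and $A'-E$ are effective and disjoint. So locally one of $A$, $A'$ is contained in the other. We write $(A-A')^+=A-E$.

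An \emph{elementary modification} of a model is the blow-up of some $D_j\cap D_l$, with $D_j,D_l$ replaced in the family by $D_j-E$, $D_l-E$ and $E$. The combinatorial part of the next proof is the usual algorithm for principalizing monomial ideals \cite{Go}.

\begin{lemma}\label{lem:equalize}
Let $X'$ and $X$ be models of possibly different varieties, and let $g,g'\colon X'\to X$ be morphisms of log schemes with the same underlying morphism. Then there is a morphism of models $X''\to X'$ which equalizes them. One can impose either of the following conditions.
\begin{enumerate}
\item If a finite group acts on $X'$ preserving each divisor of the family, then the action lifts to $X''$ with the same property.
\item If $g=g'$ on an open subset $V$, then $X''\to X'$ is an isomorphism of log schemes over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(D_j)$ be the family on $X'$, and let $\gamma=(\gamma_j)$ be a vector of integers. An elementary modification at $(j,l)$ transforms the formal sum $\sum\gamma_jD_j$ by giving $E$ the coefficient $\gamma_j+\gamma_l$. Call $\{j,l\}$ \emph{bad} if $D_j$ meets $D_l$ and $\gamma_j\gamma_l<0$. We claim that elementary modifications at bad pairs eventually remove all bad pairs.

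Attach to a bad pair the maximum and the minimum of $|\gamma_j|$ and $|\gamma_l|$. Choose a pair for which this invariant $(a,b)$ is lexicographically largest. Changing the sign of $\gamma$ if necessary, we may assume $\gamma_j=a$ and $\gamma_l=-b$. The modification separates $D_j$ from $D_l$, and $E$ has coefficient $a-b\geqslant0$. A new bad pair has the form $\{E,D_m\}$ with $a>b$ and $\gamma_m<0$. Then $D_m$ met $D_j$, so $|\gamma_m|\leqslant b$ by maximality, and the new pair has maximum less than $a$. Thus the number of pairs with invariant $(a,b)$ decreases, and the claim follows by induction. Once there is no bad pair, further elementary modifications do not create any. So finitely many vectors can be treated in turn.

Let $(a_{ij})$ and $(a'_{ij})$ describe $g$ and $g'$ as in \eqref{eq:matrix}. For each $i$ and each $x\in X'$, put $\gamma_j=a_{ij}(x)-a'_{ij}(x)$ if $x\in D_j$, and $\gamma_j=0$ otherwise. Then $\sum\gamma_jD_j=0$ near $x$. Only finitely many vectors occur, and we apply the claim to all of them. At a point of $X''$ above $x$, the transformed relation has coefficients of one sign on the divisors through that point. These coefficients must vanish, which means that $g$ and $g'$ agree there.

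In case (i) all the centres are invariant. In case (ii), first split the $D_j$ into connected components. Then $\gamma_j=0$ whenever $D_j$ meets $V$, so no divisor meeting $V$ occurs in a bad pair.
\end{proof}

Models exist, by Nagata's theorem and blowing up the boundary. Two models are dominated by the closure of $U$ in their product, equipped with both families. Together with Lemma~\ref{lem:equalize}, this shows that the category of models is cofiltered.

\begin{lemma}\label{lem:extend}
Let $(X,(D_i))$ be a model of $U$, and let $V\subset X$ be an open or closed subscheme in which $V\cap U$ is schematically dense. Let $(E_j)$ be a finite family of effective Cartier divisors on $V$, disjoint from $U$, with $D_i|_V=\sum_ja_{ij}E_j$ for some $a_{ij}\in\N$. Then the morphism $(V,(E_j))\to X$ lifts to a strict open or closed immersion, respectively, into some model $X'\to X$ of $U$.
\end{lemma}

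\begin{proof}
Every centre that we blow up will be disjoint from $U$ and will restrict to a Cartier divisor on $V$. So $V$ lifts at each step to an open or closed subscheme, and if $V$ is open then nothing changes over it.

Blow up the schematic closures of the $E_j$ in $X$. We obtain Cartier divisors $\widetilde E_j$ with $\widetilde E_j|_V=E_j$. After further blow-ups we can form
\[
\Delta=\sum_i\Bigl(\sum_ja_{ij}\widetilde E_j-D_i\Bigr)^+,\qquad E'_j=(\widetilde E_j-\Delta)^+ .
\]
The divisor $\Delta$ misses $V$, so $E'_j|_V=E_j$. We claim that $D'_i=D_i-\sum_ja_{ij}E'_j$ is effective. Locally each $E'_j$ is either $0$ or $\widetilde E_j-\Delta$. If all the $E'_j$ with $a_{ij}>0$ are zero, the claim is clear. Otherwise
\[
\sum_ja_{ij}E'_j\leqslant\sum_ja_{ij}\widetilde E_j-\Delta\leqslant D_i .
\]
The $D'_i$ miss $V$, and the family consisting of the $E'_j$ and the $D'_i$ defines $X'$.
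\end{proof}

We will use the following consequences of flattening \cite[I, 5.7.11, 5.7.12]{RG}. Let $V\to X$ be a separated morphism of finite type which is an open immersion over an open subset $U\subset X$. Then its strict transform under a suitable $U$-admissible blow-up of $X$ is an open immersion. If $V\to X$ is proper and an isomorphism over $U$, it is dominated by a $U$-admissible blow-up.

\begin{corollary}\label{cor:closed}
Let $X$ be a model of $U$, let $Z\subset U$ be a closed subvariety with closure $\ov Z$, and let $S\to\ov Z$ be a morphism of models of $Z$. Then there is a model $X'\to X$ of $U$ such that the closure of $Z$ in $X'$ maps to $\ov Z$ through $S$.
\end{corollary}

\begin{proof}
Dominate $S$ by a $Z$-admissible blow-up of $\ov Z$, and blow up the same centre in $X$. Then apply Lemma~\ref{lem:extend} to the strict transform of $\ov Z$, with the divisors pulled back from $S$.
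\end{proof}

\subsection{Vanishing of the defect}

Put $\ce_r(X)=\RG_\rig(X_0)^{\varphi=p^r}$. By Theorem~\ref{thm:A}, (N2) and (N4), sheafification gives
\[
\RG^\NN_\syn(U,r)\cong\bigl[\ce^h_r(U)\to\RG^{\mathrm D}_\dr(U)/\fil^r\bigr].
\]
So \eqref{eq:theta} for $\ce_r$ defines the map of Theorem~\ref{thm:C}. The sum over $r$ of its cones is the value at $X$ of the functor
\[
\cc(X)=\bigoplus_{r\geqslant0}\Cone\bigl(\ce_r(X)\to\ce^h_r(X^\circ)\bigr),
\]
which is defined on all proper fine log schemes. It vanishes on ss pairs. Both parts of Lemma~\ref{lem:excision} hold for $\cc$: for $\ce_r$ this follows from that lemma and Proposition~\ref{prop:rigconv}, and for $\ce_r^h$ from (D1) and (D2). We call a morphism \emph{null} if it induces zero on $H^*\cc$.

For a model $X$ and $m\geqslant1$ let $X^{(m)}=(X,(mD_i))$. By Lemma~\ref{lem:excision}\,(ii) with $G$ trivial, the morphism $X\to X^{(m)}$ induces a quasi-isomorphism on $\cc$.

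\begin{lemma}\label{lem:birational}
Let $X$ be a model of $U$. There are an integer $m\geqslant1$, a proper birational morphism $U_1\to U$, and a model $X_1$ of $U_1$ with a null morphism $X_1\to X^{(m)}$ extending it.
\end{lemma}

\begin{proof}
We may treat the irreducible components separately and take a common multiple of the resulting integers. So let $X$ be integral, and let $Y\to X$ be as in (N1). Let $L$ be a Galois closure of $K(Y)/K(X)$, with group $G$ of order $m$. The closure $Y'$ of $\Spec L$ in $\prod_{g\in G}Y$ is an integral projective $G$-scheme with function field $L$. It maps to $Y$, and the composite map to $X$ is $G$-invariant.

The pull-backs of the components of $\partial Y$ along all the projections form a $G$-stable family of divisors on $Y'$. After blowing up their pairwise intersections, which can be done equivariantly, these divisors are locally totally ordered. Sorting them locally gives global $G$-invariant divisors $0=A_0\leqslant A_1\leqslant\dots\leqslant A_n$. Equip $Y'$ with the family $E_s=A_s-A_{s-1}$. A pulled back component $A$ of $\partial Y$ equals $\sum_s\epsilon_sE_s$, where $\epsilon_s$ is the locally constant function on $E_s$ which is $1$ where $A\geqslant A_s$ and $0$ elsewhere. Thus $Y'\to Y$ is a morphism of log schemes. By Lemma~\ref{lem:equalize}\,(i), after modifying $Y'$ and its family, we may assume that $Y'\to X$ is $G$-invariant as a morphism of log schemes. This means that the functions $a_{is}$ in $D_i|_{Y'}=\sum_sa_{is}E_s$ are $G$-invariant.

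Let $X_1=Y'/G$, which is proper and birational over $X$. Each $E_s$ is principal near any given orbit, and the norms of its equations define a Cartier divisor $\Nm E_s$ on $X_1$ with pull-back $mE_s$. With these divisors, $X_1$ is a model of $U_1=X_1\times_XU$. The functions $a_{is}$ descend, and taking norms gives $mD_i|_{X_1}=\sum_sa_{is}\Nm E_s$. This defines $X_1\to X^{(m)}$, and the composite $Y'\to X_1\to X^{(m)}$ equals $Y'\to Y\to X\to X^{(m)}$. The latter is null because $\cc(Y)=0$. Since $H^*\cc(X_1)=H^*\cc(Y')^G$ by Lemma~\ref{lem:excision}\,(ii), the morphism $X_1\to X^{(m)}$ is null.
\end{proof}

It remains to avoid the modification of $U$.

\begin{proposition}\label{prop:null}
For every model $X$ of $U$ there is a null morphism $X'\to X$ of models of $U$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim U$, starting with the empty variety. Since the models are cofiltered and $\cc(X^{(m)})\cong\cc(X)$, we may replace $X$ by $X^{(m)}$. So by Lemma~\ref{lem:birational} there is a null morphism $X_1\to X$ extending a proper birational morphism $U_1\to U$. Let $Z\subset U$ be a closed subvariety, with reduced preimage $Z_1$, such that $U_1\setminus Z_1\cong U\setminus Z$ and both $Z$ and $Z_1$ have dimension less than $\dim U$.

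\emph{Step 1: passage to relative classes.} By induction and Corollary~\ref{cor:closed}, there is a model $X^\flat\to X$ of $U$ such that the morphism $\ov Z^\flat\to\ov Z$ between the closures of $Z$ is null. Replace $X_1$ by the closure of $U_1$ in $X_1\times X^\flat$ and apply Lemma~\ref{lem:equalize}. We may then assume that the null morphism $X_1\to X$ factors through $X^\flat$. In the same way, choose a model $X_1^\flat\to X_1$ of $U_1$ such that $\ov Z_1^\flat\to\ov Z_1$ is null.

Let $c\in H^n\cc(X)$. Its image in $H^n\cc(X^\flat)$ vanishes on $\ov Z^\flat$, so it lifts to a class $\widetilde c\in H^n\cc(X^\flat,\ov Z^\flat)$. Since $c$ vanishes on $X_1$, the image of $\widetilde c$ in $H^n\cc(X_1,\ov Z_1)$ comes from $H^{n-1}\cc(\ov Z_1)$. Consequently
\begin{equation}\label{eq:dies}
\widetilde c\ \text{ maps to zero in }\ H^n\cc(X_1^\flat,\ov Z_1^\flat).
\end{equation}

\emph{Step 2: flattening.} The morphism $V_1=X_1^\flat\setminus\ov Z_1^\flat\to X^\flat$ is an open immersion over $U$. Choose a $U$-admissible blow-up $X_2\to X^\flat$ such that the strict transform $V$ of $V_1$ is open in $X_2$. Then $V\to V_1$ is proper and $V\cap U=U\setminus Z$. Give $V$ the divisors pulled back from $X_1^\flat$. By Lemma~\ref{lem:extend}, we may assume that $X_2\to X^\flat$ is a morphism of models and that $V\to X_2$ is a strict open immersion over $X^\flat$.

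Let $X_3$ be the closure of $U_1$ in $X_1^\flat\times X_2$, with both families of divisors. The scheme $V$ is closed in $V_1\times X_2$ and in $X_1^\flat\times V$, and $U_1\setminus Z_1$ is dense in it. Hence $V$ is both the preimage of $V_1$ in $X_3$ and the preimage of $V\subset X_2$. By Lemma~\ref{lem:extend} we may modify $X_3$, without changing the scheme $V$, so that $X_3\to X_2$ is an isomorphism of log schemes over $V$. The two morphisms $X_3\to X^\flat$, through $X_1^\flat$ and through $X_2$, then agree on $V$. By Lemma~\ref{lem:equalize}\,(ii) we may assume that they are equal.

\emph{Step 3: excision.} Let $T_2$ and $T_3$ be the reduced complements of $V$ in $X_2$ and $X_3$. Then $T_3$ maps to $\ov Z_1^\flat$. As $T_3\to T_2$ is surjective, $T_2$ maps to $\ov Z^\flat$. We obtain a commutative diagram
\[
\begin{array}{ccc}
\cc(X^\flat,\ov Z^\flat)&\longrightarrow&\cc(X_1^\flat,\ov Z_1^\flat)\\
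\downarrow&&\downarrow\\
\cc(X_2,T_2)&\xrightarrow{\ \sim\ }&\cc(X_3,T_3),
\end{array}
\]
whose lower arrow is a quasi-isomorphism by Lemma~\ref{lem:excision}\,(i). By \eqref{eq:dies}, the class $\widetilde c$ vanishes in $H^n\cc(X_2,T_2)$. Hence $c$ vanishes in $H^n\cc(X_2)$. The model $X_2$ does not depend on $c$, so $X_2\to X$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:null}, the filtered colimit of the groups $H^*\cc(X)$ is zero. This gives the first quasi-isomorphism. For the second assertion choose null morphisms $X''\to X'\to X$, and consider the exact sequence
\[
H^{n-1}\cc(X')\to\bigoplus_{r\geqslant0}H^n\RG^\rig_\syn((U,X'),r)\to\bigoplus_{r\geqslant0}H^n\RG^\NN_\syn(U,r)\to H^n\cc(X').
\]
The last map factors through $H^n\cc(X)\to H^n\cc(X')$, so it is zero and the middle map is surjective. The kernel of the middle map comes from $H^{n-1}\cc(X')$, so it vanishes on $X''$. This proves the theorem.
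\end{proof}

\end{document}
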